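# Higher Solovay models without Prikry systems, and a Solovay model at $\aleph_\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straffelini and Thei proved that a $\kappa$-Solovay model can be recovered from any nice system of $\Sigma$-Prikry forcings, provided such a system exists. We prove the characterisation with no Prikry hypothesis and no existence hypothesis, and determine exactly which posets it holds for. We then construct Solovay models from a strongly compact cardinal with an inaccessible above it. From a supercompact cardinal with a Mahlo cardinal above it, we construct one at $\aleph_\omega$. In that model $\aleph_\omega$ is a strong limit and every subset of ${}^\omega\aleph_\omega$ in $L(\mathcal P(\aleph_\omega))$ has the perfect set property.

## 1. Introduction

Throughout, $\kappa$ is an uncountable strong limit cardinal and $\lambda>\kappa$ is inaccessible in a ground model $V\models\mathsf{ZFC}$. A poset is *small* if it has size less than $\lambda$. A *$\kappa$-real* is a subset of $\kappa$. We call $\kappa$ *${<}\lambda$-supercompact* if there is an elementary $i:V\to N$ with critical point $\kappa$, $i(\kappa)\ge\lambda$ and ${}^{<\lambda}N\subseteq N$.

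### Known results

Dimonte, Poveda and Thei [DPT] showed that if $\kappa$ is ${<}\lambda$-supercompact, then in a forcing extension every subset of ${}^\omega\kappa$ in $L(V_{\kappa+1})$ has the $\kappa$-perfect set property. From infinitely many such cardinals they also obtained the $\mathcal U$-Baire property. Their forcings are *nice weak $\Sigma$-systems*: certain directed systems of $\Sigma$-Prikry posets and weak projections. Poveda and Thei [PT] studied the combinatorics of these models.

Straffelini and Thei [ST] call $L(V_{\kappa+1})^M$ *$\kappa$-Solovay over $V$* if, for every $\kappa$-real $x\in M$:

- $\lambda=(\kappa^+)^M$ is inaccessible in $V[x]$;
- $x$ belongs to a small $\Sigma$-Prikry extension of $V$ in which $\operatorname{cf}\kappa=\omega$.

Their main result is the following.

> **[ST, Theorem 6.1].** If $L(V_{\kappa+1})^M$ is $\kappa$-Solovay over $V$ and $\mathbb P\in V$ is a $(\kappa,\lambda)$-nice weak $\Sigma$-system, then in a forcing extension of $M$ there is a $V$-generic $C\subseteq\mathbb P$ with $\mathcal P(\kappa)^{V[C]}=\mathcal P(\kappa)^M$.

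Their elementary embedding theorem [ST, Theorem 8.1] also assumes that a nice system exists. Their regularity results [ST, §7] assume supercompactness.

They ask whether there is some kind of higher Solovay model at $\aleph_\omega$ [ST, Question 9.5]. They report an announcement by Poveda and Thei of the perfect set property at $\aleph_\omega$, but the main theorems of the current version of [PT] concern only large $\kappa$. The closest earlier construction I know at $\aleph_\omega$ is due to Apter and Magidor [AM]. From a measurable $\lambda$ and a $2^\lambda$-supercompact $\kappa<\lambda$, they obtained a model of $\mathsf{ZF}+\forall n\,\mathsf{DC}_{\aleph_n}$ in which $\aleph_{\omega+1}$ is measurable.

### New results

A *cover* of $A\in V$ is a sequence $\langle a_n:n<\omega\rangle$, not necessarily in $V$, such that $a_n\in V$, $|a_n|^V<\kappa$ and $\bigcup_n a_n=A$.

**Definition 1.1.** A model $M\supseteq V$ of ZFC is a *Solovay extension* of $V$, for $\kappa$ and $\lambda$, if:

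- **(S1)** $M$ and $V$ have the same bounded subsets of $\kappa$;
- **(S2)** every $\theta<\lambda$ has a cover in $M$;
- **(S3)** every $\kappa$-real of $M$ belongs to a small generic extension of $V$.

A *Solovay poset* is a poset, of any size, which forces that the extension is a Solovay extension.

In such an $M$, $\kappa$ is a strong limit of cofinality $\omega$ and $\kappa^+=\lambda$.

If $L(V_{\kappa+1})^M$ is $\kappa$-Solovay, then $M$ is a Solovay extension. Indeed, (S1) is [ST, Lemma 5.2] and (S3) is part of the definition. For (S2), take a surjection $f:\kappa\to\theta$ in $M$. By [ST, Lemma 5.7], $\kappa$ is in $M$ a countable union of bounded sets $B_n$ with $f{\restriction}B_n\in V$. The sets $f[B_n]$ cover $\theta$. In particular, by [ST, Theorem 5.3], every nice system is a Solovay poset.

**Theorem A.** *Let $M$ be a Solovay extension of $V$.*

1. *There is a Solovay poset in $V$.*
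2. *A poset $\mathbb P\in V$ is a Solovay poset if and only if, for every $p\in\mathbb P$, some forcing extension of $M$ contains a $V$-generic $C\subseteq\mathbb P$ with $p\in C$ and $\mathcal P(\kappa)^{V[C]}=\mathcal P(\kappa)^M$.*
3. *If $M'$ is another Solovay extension and $\mathcal P(\kappa)^M\subseteq M'$, there is a unique elementary embedding $V(\mathcal P(\kappa)^M)\to V(\mathcal P(\kappa)^{M'})$ fixing $V$ pointwise. It restricts to the unique elementary embedding $L(\mathcal P(\kappa))^M\to L(\mathcal P(\kappa))^{M'}$ fixing the ordinals.*

This contains Theorems 6.1 and 8.1 of [ST]. The existence of a suitable forcing is now a conclusion.

**Theorem B.** *Let $M$ be any Solovay extension of $V$. The following hold in $V(\mathcal P(\kappa)^M)$ and in $L(\mathcal P(\kappa))^M$.*

1. *Every subset of ${}^\omega\kappa$ has the $\kappa$-perfect set property.*
2. *If $\mathcal U$ is any sequence of normal measures on cardinals $\nu_0<\nu_1<\cdots$ with supremum $\kappa$, every subset of $\prod_n\nu_n$ has the $\mathcal U$-Baire property.*
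3. *There is no $\kappa^+$-sequence of distinct $\kappa$-reals, and $\square_\kappa$ fails.*

**Theorem C.**

1. *If $\kappa$ is $\lambda$-strongly compact or ${<}\lambda$-supercompact, there is a Solovay poset.*
2. *If $\kappa$ is ${<}\lambda$-supercompact and $\lambda$ is Mahlo, there is a small generic extension in which $\kappa=\aleph_\omega$, GCH holds below $\kappa$, and there is a Solovay poset.*

So strong compactness suffices for the perfect set property. One ${<}\lambda$-supercompact cardinal, being a limit of measurables, suffices for the Baire property. Part (2) answers [ST, Question 9.5] positively, with Definition 1.1 as the notion of Solovay model and the small extension as ground model.

**Corollary D.** *If there is a supercompact cardinal with a Mahlo cardinal above it, then in some forcing extension:*

- *GCH holds below $\aleph_\omega$;*
- *every subset of ${}^\omega\aleph_\omega$ definable from ordinals and subsets of $\aleph_\omega$ has the $\aleph_\omega$-perfect set property;*
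- *$\aleph_{\omega+1}$ is inaccessible in $\mathrm{HOD}_x$ for every $x\subseteq\aleph_\omega$.*

I do not determine the exact consistency strength of these models. Nor do I decide whether $\kappa^+$ can be measurable in their $L(\mathcal P(\kappa))$.

**Sources of the methods.** The back-and-forth argument in Section 3 descends from [BW] and [ST]. The property called *tame* there is closely related to the trace property of [DPT] and to the predistributivity of Benhamou, Thei and Weltsch [BTW]. The latter authors prove an absorption theorem for strongly compact Prikry forcing analogous to Lemma 3.3. Intersecting iterated ultrapowers is an idea of Bukovský and Dehornoy [De], extended to extenders and collapses by Hayut [Ha]. The algebra of infinitary formulas in Lemma 5.2 is modelled on proofs of Bukovský's theorem [Bu] and on Woodin's extender algebra.

## 2. Conventions

Models are transitive and have the same ordinals. As usual, we argue as though they were countable, so that generic filters exist. Elements of ${}^\omega\kappa$, and sequences of $\kappa$-reals of length at most $\kappa$, are coded as $\kappa$-reals by Gödel pairing. We use three standard facts.

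**(I) Intermediate models** [Je, Chapter 15]. Let $G$ be generic for a complete Boolean algebra $\mathbb B$. Every ZFC model between $V$ and $V[G]$ is an extension of $V$ by a complete subalgebra of $\mathbb B$, and $V[G]$ extends it by the quotient. For a set of ordinals $x\in V[G]$, this applies to $V[x]$, the least model containing $V$ and $x$.

**(II) Absoluteness.** We shall assert the existence of filters on given posets, meeting given dense sets, under which the values of given names satisfy an infinitary propositional condition. Once the parameters are countable, such an assertion is $\Sigma^1_1$ in codes for them. Say that it holds *generically* if it is forced by collapsing the parameters to be countable. By Mostowski absoluteness, this does not depend on the model containing the parameters in which it is evaluated. It holds whenever some outer model contains a witness.

**(III) The model $V(\mathcal R)$** [Gr]. If $\mathcal R$ is a set of $\kappa$-reals in a generic extension of $V$, then
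$$V(\mathcal R)=\bigcup_{\alpha>\kappa}L(V_\alpha\cup\mathcal R\cup\{\mathcal R\})$$
is the least ZF model including $V\cup\{\mathcal R\}$. Each of its elements is definable there from $\mathcal R$ and finitely many members of $V\cup\mathcal R$. Each of its nonempty sets is a surjective image of $\alpha\times\mathcal R^{<\omega}$ for some ordinal $\alpha$.

## 3. The characterisation

**Definition 3.1.** A set $\mathcal R$ of $\kappa$-reals, belonging to an outer model of $V$, is a *Solovay family over $V$* if:

- **(F1)** each $x\in\mathcal R$ belongs to a small generic extension of $V$, and $V[x]$ has no new bounded subsets of $\kappa$;
- **(F2)** if $x,y\in\mathcal R$, then the code of $(x,y)$ is in $\mathcal R$, and $\mathcal P(\kappa)^{V[x]}\subseteq\mathcal R$;
- **(F3)** each $\theta<\lambda$ has a cover in $V[x]$ for some $x\in\mathcal R$.

A cover $\langle a_n\rangle$ of an ordinal is equiconstructible with a $\kappa$-real. Namely, code the prewellordering that compares pairs $(n,\xi)$, where $\xi<\operatorname{otp}(a_n)$, by the $\xi$-th element of $a_n$. Hence a ZFC model $M\supseteq V$ is a Solovay extension exactly when $\mathcal P(\kappa)^M$ is a Solovay family.

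By (I), a Solovay family $\mathcal R$ over $V$ is also one over $V[x]$, for each $x\in\mathcal R$.

Let $a$ be a family of dense open subsets of a poset. Say that $(q,\langle E_k:k<\omega\rangle)$ *handles* $a$ if each $E_k$ is open and dense below $q$, and every member of $a$ includes some $E_k$. Call a poset *tame* if:

- it adds no bounded subsets of $\kappa$;
- for every condition $p$ and every such family $a$ of size less than $\kappa$, some $(q,\vec E)$ with $q\le p$ handles $a$.

Tameness is evaluated in $V$. It passes to the cone below any condition.

**Lemma 3.2.** *If $y$ belongs to a Solovay family $\mathcal R$, then $V[y]$ is a generic extension of $V$ by a small tame poset.*

*Proof.* Write $V[y]=V[g]$, with $g$ generic for a small complete Boolean algebra $\mathbb B$. Choose $w\in\mathcal R$ such that $V[w]$ contains $y$ and a cover $\langle b_k\rangle$ of $\mathbb B$. By (F1), $g\cap b_k\in V$. Therefore $r_k=\bigwedge(g\cap b_k)$ belongs to $g$.

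Let $a\in V$ be a family of fewer than $\kappa$ dense open sets. For $D\in a$, let $h(D)$ be the least $k$ with $D\cap g\cap b_k\ne\emptyset$. Then $h\in V[w]$, so $h\in V$ by (F1). Put $E_k=\bigcap h^{-1}\{k\}$, an empty intersection being the whole poset. By openness, $r_k\in E_k$.

Thus for every such $a$ there is in $V$ an $\omega$-sequence of open sets, all met by $g$, such that each member of $a$ includes one of them. Choose $b\in g$ forcing this and forcing that no bounded subset of $\kappa$ is added. An open set which $q$ forces to meet the generic filter is dense below $q$. So the cone below $b$ is tame. ∎

**Lemma 3.3.** *Let $\mathcal R$ be a Solovay family, $\mathbb P$ a small tame poset and $p\in\mathbb P$. For some $w\in\mathcal R$, the model $V[w]$ contains a $V$-generic filter on $\mathbb P$ containing $p$.*

*Proof.* The set of dense open subsets of $\mathbb P$ in $V$ has size less than $\lambda$. So it has a cover $\langle a_n\rangle$ in some $V[w]$.

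In $V[w]$, build $p\ge p_0\ge p_1\ge\cdots$. At step $n$, extend the current condition to a $q$ such that some $(q,\vec E^n)$ handles $a_n$. Then extend $q$ to a condition $p_n$ lying in $E^m_k$ for all $m,k\le n$. The filter generated by the $p_n$ meets every $E^n_k$, hence every member of every $a_n$. ∎

**Lemma 3.4.** *Let $\mathcal R,\mathcal S$ be Solovay families over $V$. Let $\psi(y)$ have parameters in $V$ and be absolute between outer models of $V$. If some member of $\mathcal R$ satisfies $\psi$, so does some member of $\mathcal S$.*

*Proof.* By Lemma 3.2, some condition in a small tame poset forces $\psi(\dot y)$, where $\dot y$ names a $\kappa$-real. Apply Lemma 3.3 to $\mathcal S$ and evaluate $\dot y$. The value is in $\mathcal S$ by (F2). ∎

**Proposition 3.5.** *Let $\mathcal R$ be a Solovay family in a ZFC model $N\supseteq V$. Suppose $\mathbb P\in V$ forces that $\dot{\mathcal S}$ is a Solovay family, and let $p\in\mathbb P$. In a collapse extension of $N$ there is a $V$-generic $C\ni p$ with $\dot{\mathcal S}^C=\mathcal R$.*

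*Proof.* Let $T\in V$ be the set of nice names for $\kappa$-reals that are forced to belong to $\dot{\mathcal S}$. By mixing, $\dot{\mathcal S}^G=\{\tau^G:\tau\in T\}$ for every generic $G$. Work in an extension of $N$ where $\mathcal R$, $T$, $\kappa$ and $\mathcal P(\mathbb P)^V$ are countable.

For finite sequences $\vec\tau$ from $T$ and $\vec x$ of $\kappa$-reals, let $\Psi(q,\vec\tau,\vec x)$ say that generically there is a $V$-generic $G\ni q$ with $\vec\tau^{\,G}=\vec x$. This is absolute by (II). A *position* is a triple satisfying $\Psi$ whose $\vec x$ comes from $\mathcal R$. The triple $(p,\emptyset,\emptyset)$ is a position.

Let $(q,\vec\tau,\vec x)$ be a position with witness $G$. Both $\mathcal R$ and $\mathcal S=\dot{\mathcal S}^G$ are Solovay families over $V[\vec x]$. We can extend the position in three ways.

- **Meeting a dense set.** Given a dense $D\in V$, strengthen $q$ to a member of $D\cap G$.
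- **Adding a name.** Given $\sigma\in T$, the property $\Psi(q,\vec\tau{}^\frown\sigma,\vec x{}^\frown y)$ holds of $y=\sigma^G\in\mathcal S$. By Lemma 3.4 over $V[\vec x]$, it holds of some $y\in\mathcal R$.
- **Adding a $\kappa$-real.** Every $y\in\mathcal S$ satisfies $\exists\sigma\in T\ \Psi(q,\vec\tau{}^\frown\sigma,\vec x{}^\frown y)$. By Lemma 3.4 over $V[\vec x]$, applied to the negation, so does every $y\in\mathcal R$.

In $\omega$ steps, meet all dense sets of $V$ and list all members of $T$ and of $\mathcal R$. We obtain a generic $C\ni p$ and enumerations $\langle\tau_i\rangle$ and $\langle x_i\rangle$. For each $i$ and each $\xi<\kappa$, the condition of some position containing $\tau_i$ decides "$\xi\in\tau_i$". By $\Psi$, the decision agrees with $x_i$. Hence $\tau_i^C=x_i$ for all $i$, and $\dot{\mathcal S}^C=\mathcal R$. ∎

**Lemma 3.6.** *If some outer model contains a Solovay family over $V$, then $\operatorname{Col}(\omega,\lambda)$ forces over $V$ that there is one.*

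*Proof.* Consider sequences $\langle g_n\rangle$ of $V$-generic filters on posets in $V_\lambda$ such that:

- $g_n\in V_\lambda[g_{n+1}]$;
- no $V_\lambda[g_n]$ has a new bounded subset of $\kappa$;
- each $\theta<\lambda$ has a cover in some $V_\lambda[g_n]$.

Such a sequence gives the Solovay family $\bigcup_n\mathcal P(\kappa)^{V[g_n]}$. Conversely, after collapsing a Solovay family to $\{x_n:n<\omega\}$, we obtain such a sequence with $V[g_n]=V[x_0,\dots,x_n]$. The existence of such a sequence is $\Sigma^1_1$ in any real coding $V_\lambda$, so the absoluteness argument of (II) applies. ∎

By Proposition 3.5 and Lemma 3.6, every Solovay family lies in a generic extension of $V$. So (III) applies to it.

**Proposition 3.7.** *For every formula $\varphi$ there is a formula $\varphi^*$ such that, for every Solovay family $\mathcal R$, every $x\in\mathcal R$ and every $a\in V[x]$,*
$$V(\mathcal R)\models\varphi(a,\mathcal R)\iff V[x]\models\varphi^*(a,\kappa,\lambda).$$
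*Consequently every subset of $V$ in $V(\mathcal R)$ belongs to $V[x]$ for some $x\in\mathcal R$. In $V(\mathcal R)$, we have $\mathcal P(\kappa)=\mathcal R$ and $\operatorname{cf}\kappa=\omega$, and $\lambda=\kappa^+$ is regular.*

*Proof.* Since $V(\mathcal R)=V[x](\mathcal R)$, we may replace $V$ by $V[x]$. By Lemma 3.6, fix a $\operatorname{Col}(\omega,\lambda)$-name $\dot{\mathcal S}$ for a Solovay family. Let $p$ decide "$V(\dot{\mathcal S})\models\varphi(a,\dot{\mathcal S})$".

By Proposition 3.5, every Solovay family equals $\dot{\mathcal S}^C$ for some $C\ni p$. So all Solovay families give the same truth value. Let $\varphi^*$ say that $\operatorname{Col}(\omega,\lambda)$ forces some Solovay family over the ground model to give the value true.

By (III), a subset of $V$ in $V(\mathcal R)$ is definable from $\mathcal R$ and a parameter in some $V[x]$. It therefore belongs to $V[x]$. The last sentence follows from (F1)–(F3). ∎

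**Proposition 3.8.** *Let $\mathcal R$ be a Solovay family. Suppose that for each infinite $\mu<\kappa$ there is a ZFC model $N\supseteq V$ with $\mathcal R\in N$, in which every $\mu$-sequence from $\mathcal R$ is coded by a member of $\mathcal R$. Then $\mathcal R$ is the power set of $\kappa$ in a generic extension of $V$. In particular, $V$ has a Solovay poset.*

*Proof.* Let $W=V(\mathcal R)$, and let $\mathbb H=({}^{<\lambda}\mathcal R)^W$, ordered by extension. Since $\lambda=\kappa^+$ in $W$, each condition is coded by a member of $\mathcal R$.

Fix $\mu$ and a corresponding $N$. Then $W\subseteq N$. Choosing codes in $N$, we see that every sequence of conditions of length at most $\mu$ in $N$ belongs to $W$. If it is descending, it has a lower bound, because $\lambda$ is regular in $W$. Using choice in $N$, the intersection of any $\mu$-sequence in $W$ of dense open sets is therefore dense.

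As $\operatorname{cf}^W\kappa=\omega$, the same holds for $\kappa$-sequences: first intersect each of $\omega$ bounded blocks, then intersect the results. So $\mathbb H$ adds no $\kappa$-reals to $W$.

Take a generic extension $V[C]$ containing $\mathcal R$, and let $H\subseteq\mathbb H$ be generic over $V[C]$. The filter $H$ well-orders $\mathcal R$, so $W[H]\models\mathsf{ZFC}$ by (III). Since $V\subseteq W[H]\subseteq V[C][H]$, fact (I) shows that $W[H]$ is a generic extension of $V$. Its power set of $\kappa$ is $\mathcal R$, so it is a Solovay extension. The cone below a condition forcing this is a Solovay poset. ∎

**Proof of Theorem A.** Put $\mathcal R=\mathcal P(\kappa)^M$.

(1) Apply Proposition 3.8 with $N=M$.

(2) The forward direction is Proposition 3.5, with $\dot{\mathcal S}$ naming $\mathcal P(\kappa)$. Conversely, each $V[C]$ as in the statement is a Solovay extension. So no condition forces the contrary.

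(3) Put $\mathcal S=\mathcal P(\kappa)^{M'}$. By Proposition 3.7, $V(\mathcal R)$ and $V(\mathcal S)$ satisfy the same formulas with parameters in $V\cup\mathcal R$. Every element of $V(\mathcal R)$ is definable from such parameters, since $\mathcal R$ is its power set of $\kappa$. Send it to the element of $V(\mathcal S)$ with the same definition. This map is well defined and elementary.

An elementary embedding that fixes the ordinals fixes all $\kappa$-reals, which gives uniqueness. Uniqueness for $L(\mathcal R)$ follows in the same way, since its elements are definable from ordinals and $\kappa$-reals. ∎

## 4. Regularity: proof of Theorem B

A set $A\subseteq{}^\omega\kappa$ has the *$\kappa$-perfect set property* if either $|A|\le\kappa$, or $A$ includes a nonempty closed set all of whose nonempty relatively open subsets have size at least $\kappa$.

Let $\mathcal R=\mathcal P(\kappa)^M$, and let $A\subseteq{}^\omega\kappa$ belong to $V(\mathcal R)$. By Proposition 3.7, after replacing $V$ by some $V[x]$, there is a formula $\psi$ with parameters in $V$ such that
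$$y\in A\iff V[y]\models\psi(y)\qquad\text{for all }y\in({}^\omega\kappa)^M.\tag{$*$}$$
We work in $M$. All the witnesses we construct are coded by $\kappa$-reals, so they also work in $V(\mathcal R)$ and $L(\mathcal R)$.

**(1)** If $A\subseteq V$, then $|A|\le\kappa$. Otherwise Lemma 3.2 gives a small tame $\mathbb P$ and a name $\dot y$ such that $\mathbb P$ forces $\dot y\in{}^\omega\kappa\setminus V$ and $V[\dot y]\models\psi(\dot y)$.

Let $p\in\mathbb P$, and let $\mu<\kappa$ be an infinite cardinal. For all large $m$, there are at least $\mu$ possible values of $\dot y{\restriction}m$ below $p$. Otherwise the possible initial segments would form a set in $V$ of size at most $\mu$. As $\mathbb P$ adds no subsets of that set, $p$ would force $\dot y\in V$.

Fix infinite cardinals $\mu_n$ increasing to $\kappa$, and a cover $\langle a_n\rangle$ of the set of dense open subsets of $\mathbb P$ in $V$. For $s\in\bigcup_n\prod_{i<n}\mu_i$, we define conditions $p_s$ and finite sequences $t_s$ with $p_s\Vdash t_s\subseteq\dot y$. Start with $p_\emptyset=1$ and $t_\emptyset=\emptyset$.

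Given $s$ of length $n$, choose $m>|t_s|$ and conditions $p_{s^\frown\xi}\le p_s$, for $\xi<\mu_n$, that force distinct values $t_{s^\frown\xi}$ for $\dot y{\restriction}m$. Then strengthen each $p_{s^\frown\xi}$ by step $n$ of the proof of Lemma 3.3, using the sequences $\vec E$ chosen earlier along $s$.

Each branch $b\in\prod_n\mu_n$ generates a $V$-generic filter, which evaluates $\dot y$ as $y_b=\bigcup_n t_{b\restriction n}$. By $(*)$, $y_b\in A$. The sequences attached to the immediate successors of a node are distinct and have a common length. Hence $b\mapsto y_b$ is a homeomorphism of $\prod_n\mu_n$ onto a closed subset of ${}^\omega\kappa$, as required.

**(2)** Conditions of the diagonal Prikry forcing $\mathbb D$ are pairs $p=(s,\langle A_n:n\ge|s|\rangle)$. Here $s\in\prod_{n<|s|}\nu_n$ is a finite increasing stem, and $A_n\in\mathcal U_n$ lies above $\nu_{n-1}$ when $n>0$. Put
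$$N_p=\{y\supseteq s:\ y(n)\in A_n\text{ for all }n\ge|s|\}.$$
The *$\mathcal U$-Baire property* says that, in the topology generated by the $N_p$, the set differs from an open set by a union of $\kappa$ nowhere dense sets.

Since $\mathcal U$ is coded by a $\kappa$-real, we may assume $\mathcal U\in V$. For each dense open $D\subseteq\mathbb D^V$ in $V$, put $O_D=\bigcup_{p\in D}N_p$.

Each $O_D$ is dense. To see this, let $q\in\mathbb D^M$ have stem $s$. The strong Prikry property [ST, Lemma 3.2] gives $p\in\mathbb D^V$ with stem $s$, and $k<\omega$, such that every $k$-step extension of $p$ is in $D$. Then $\emptyset\ne N_p\cap N_q\subseteq O_D$.

In $M$ there are at most $\kappa$ such sets $D$. If $y\in\bigcap_D O_D$, then $\{p\in\mathbb D^V:y\in N_p\}$ is $V$-generic, with generic sequence $y$. By $(*)$, $A$ agrees on $\bigcap_D O_D$ with the open set
$$\bigcup\{N_p:\ p\in\mathbb D^V,\ p\Vdash V[\dot y]\models\psi(\dot y)\},$$
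where $\dot y$ now names the generic sequence.

**(3)** By Proposition 3.7, a sequence of either kind would belong to some $V[x]$. In that model $2^\kappa<\lambda$, which excludes the first kind. There is also a regular cardinal of $V[x]$ strictly between $\kappa$ and $\lambda$. It has no cofinal subset of order type at most $\kappa$ in $V[x]$, which excludes a $\square_\kappa$-sequence. ∎

## 5. Solovay families from iterated ultrapowers

Assume that $\kappa$ is $\lambda$-strongly compact or ${<}\lambda$-supercompact.

**Lemma 5.1.** *There is an elementary $j:V\to M_1$, definable from a set, with critical point $\kappa$ and $j(\kappa)\ge\lambda$, and there are sets $s_\theta$ for $\kappa\le\theta<\lambda$, such that:*

1. *$j[\theta]\subseteq s_\theta\in j(\mathcal P_\kappa(\theta))$;*
2. *every element of $M_1$ is $j(f)(s_\theta)$ for some $\theta$ and some $f$ with domain $\mathcal P_\kappa(\theta)$;*
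3. *${}^\kappa M_1\subseteq M_1$, and in the supercompact case ${}^{<\lambda}M_1\subseteq M_1$.*

*Proof.* In the supercompact case, take a witnessing $i:V\to N$ and put $t_\theta=i[\theta]$. In the strongly compact case, let $i:V\to N$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\lambda)$, and put $t_\theta=[\mathrm{id}]\cap i(\theta)$.

In both cases $t_\theta=t_{\theta'}\cap i(\theta)$ for $\theta<\theta'$. So the elements $i(f)(t_\theta)$ form an elementary substructure of $N$. Collapse it to obtain $M_1$, $j$ and the $s_\theta$. Then (1) and (2) hold, and (1) gives $j(\kappa)\ge\lambda$. The embedding is the direct limit of the ultrapowers by the ultrafilters derived from the $s_\theta$, so it is definable from a set.

By the regularity of $\lambda$, a sequence from $M_1$ of length $\mu<\lambda$ has the form $\langle j(f_\xi)(s_\theta):\xi<\mu\rangle$ for a single $\theta$. It belongs to $M_1$ whenever $j{\restriction}\mu$ does. This holds for $\mu=\kappa$. In the supercompact case it holds for all $\mu<\lambda$, since $s_\theta=j[\theta]$. ∎

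Iterate $j$ to obtain $j_{mn}:M_m\to M_n$ for $m\le n\le\omega$, with $M_0=V$. The direct limit $M_\omega$ is well founded by Gaifman's theorem [Ga]. The models decrease, and the iteration from stage $n$ onward is the iteration of $j_{0n}(j)$ as defined in $M_n$.

Put $\kappa_n=j_{0n}(\kappa)$ and $\lambda_n=j_{0n}(\lambda)$ for $n\le\omega$. For finite $n$,
$$\kappa_n<\lambda_n\le\kappa_{n+1},\qquad\text{and}\qquad\kappa_\omega=\sup_{n<\omega}\kappa_n=\sup_{n<\omega}\lambda_n.$$
Over $M_\omega$ and its extensions, the words small, cover and Solovay refer to $\kappa_\omega$ and $\lambda_\omega$. We need two observations.

**(a)** *For finite $n$, each element of $M_n$ lies in $j_{0n}(F)$ for some $F$ with $|F|<\lambda$.*

For $n=1$ this follows from Lemma 5.1(2). So an element of $M_{n+1}$ lies in $j_{n,n+1}(F')$ for some $F'\in M_n$ of $M_n$-size less than $\lambda_n$. Inductively $F'\in j_{0n}(F'')$, where $F''$ and all its members have size less than $\lambda$. Take $F=\bigcup F''$.

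**(b)** *Each $\eta<\lambda_\omega$ has a cover over $M_\omega$ that belongs to every $M_n$, $n<\omega$.*

By (a), $\eta\le j_{0\omega}(\theta)$ for some $\theta\in[\kappa,\lambda)$. The set $c_n=j_{n+1,\omega}(j_{0n}(s_\theta))$ has size less than $\kappa_\omega$ in $M_\omega$ and includes $j_{n\omega}[j_{0n}(\theta)]$. So $\langle c_n\cap\eta:n<\omega\rangle$ is a cover of $\eta$. It belongs to each $M_n$ by closure under $\omega$-sequences.

The next lemma replaces the analysis of a Prikry forcing.

**Lemma 5.2.** *Let $x\subseteq\kappa_\omega$ lie in an outer model of $V$. Suppose $\langle(\mathbb Q_n,\tau_n):n<\omega\rangle\in V$ and, for each $n$, $(\mathbb Q_n,\tau_n)\in M_n$ and $x=\tau_n^{G_n}$ for some $M_n$-generic $G_n\subseteq\mathbb Q_n$. Assume one of the following:*

- *(i) every $\mathbb Q_n$ is trivial;*
- *(ii) $\lambda$ is Mahlo, and in $M_n$ the poset $\mathbb Q_n$ has the form $\mathbb A\times\operatorname{Col}(\mu,{<}\lambda_n)$, with $\mathbb A\in V_{\lambda_n}$ and $\mu<\lambda_n$ regular.*

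*Then $x$ belongs to a small generic extension of $M_\omega$.*

*Proof.* By (a), there is a set $\mathcal F\in V$ of fewer than $\lambda$ pairs $(\mathbb Q,\tau)$ such that $(\mathbb Q_n,\tau_n)\in j_{0n}(\mathcal F)$ for all $n$. We may assume that each $\tau$ is a $\mathbb Q$-name, and that each $\mathbb Q$ has the form in (i) or (ii), respectively, with $\lambda$ in place of $\lambda_n$.

Call $y\subseteq\kappa_\omega$ *$m$-persistent* if generically there are, for every finite $n\ge m$, a pair $(\mathbb Q,\tau)\in j_{0n}(\mathcal F)$ and an $M_n$-generic $G\subseteq\mathbb Q$ with $\tau^G=y$. This is an assertion of type (II). Its parameters other than $y$ form a set in $M_m$. The given $x$ is $0$-persistent.

*An ideal of formulas.* Let $\mathcal L$ be the set of propositional formulas in $V_\lambda$ built from variables $v_\xi$, for $\xi<\kappa$, by negation and infinite disjunction. A set $y\subseteq\kappa_\omega$ evaluates the formulas of $j_{0\omega}(\mathcal L)$, making $v_\xi$ true exactly when $\xi\in y$.

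In $V$, let $I$ be the set of $\varphi\in\mathcal L$ such that no $0$-persistent $y$, in any generic extension, satisfies $j_{0\omega}(\varphi)$. We claim:
$$\text{no $0$-persistent $y$ in any outer model satisfies a member of }j_{0\omega}(I).\tag{$\dagger$}$$
Such a member is $j_{m\omega}(\psi)$ for some finite $m$ and some $\psi\in j_{0m}(I)$. Apply $j_{0m}$ to the definition of $I$. Since $M_m$ computes the tail of the iteration, $M_m$ satisfies that no $m$-persistent $y$ in a generic extension satisfies $j_{m\omega}(\psi)$. By (II), there is no such $y$ in any outer model of $M_m$. Every $0$-persistent set is $m$-persistent, so $(\dagger)$ follows.

*A chain condition.* For each $\varphi\in\mathcal L\setminus I$, the clause $n=0$ of persistence gives $(\mathbb Q_\varphi,\tau_\varphi)\in\mathcal F$ and $q_\varphi\in\mathbb Q_\varphi$ such that, over $V$,
$$q_\varphi\Vdash\text{“$\tau_\varphi$ is $0$-persistent and satisfies $j_{0\omega}(\varphi)$”}.$$
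Make these choices in $V$. If $\varphi$ and $\psi$ receive the same pair and compatible conditions, then $\varphi\wedge\psi\notin I$.

Choose a regular $\delta<\lambda$ above $\kappa$ and $|\mathcal F|$. In case (ii), use Mahloness to arrange also that:

- $\delta$ is inaccessible;
- every $\mathbb A$ and $\mu$ occurring in $\mathcal F$ belongs to $V_\delta$;
- $V_\delta$ is closed under $\varphi\mapsto q_\varphi$.

Put $\mathcal L_\delta=\mathcal L\cap H_\delta$. There are no $\delta$ formulas in $\mathcal L_\delta\setminus I$ whose pairwise conjunctions lie in $I$. Otherwise $\delta$ of them would receive the same pair and pairwise incompatible conditions. This is impossible in case (i). In case (ii) it contradicts the $\delta$-chain condition of $\mathbb A\times\operatorname{Col}(\mu,{<}\delta)$.

*The algebra.* Preorder $\mathcal L_\delta$ by putting $\varphi\le\psi$ if $\varphi\wedge\neg\psi\in I$. Since $j_{0\omega}$ commutes with finite Boolean operations, the quotient $\mathbb B$ is a Boolean algebra. It is nontrivial because $x$ is $0$-persistent. It is $\delta$-c.c. and has size less than $\lambda$.

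Let $\Phi\subseteq\mathcal L_\delta$ have size less than $\delta$. Clearly $\bigvee\Phi$ is an upper bound of $\Phi$. Suppose $\psi$ is another upper bound. By elementarity,
$$\varphi'\wedge\neg j_{0\omega}(\psi)\in j_{0\omega}(I)\quad\text{for every }\varphi'\in j_{0\omega}(\Phi).$$
By $(\dagger)$, $\bigvee\Phi\le\psi$. Thus disjunctions give suprema. Being $\delta$-complete and $\delta$-c.c., $\mathbb B$ is complete.

*The generic filter.* By $(\dagger)$,
$$g=\{[\psi]:\psi\in j_{0\omega}(\mathcal L_\delta),\ x\models\psi\}$$
is a well-defined ultrafilter on $j_{0\omega}(\mathbb B)$. Suppose $\Phi\in M_\omega$ is a set of representatives for a maximal antichain. Then $\Phi$ has size less than $j_{0\omega}(\delta)$ in $M_\omega$, and $\neg\bigvee\Phi\in j_{0\omega}(I)$. So $x$ satisfies a member of $\Phi$.

Hence $g$ is $M_\omega$-generic, and $x=\{\xi:[v_\xi]\in g\}\in M_\omega[g]$. ∎

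**Proof of Theorem C(1).** Let
$$\mathcal R=\mathcal P(\kappa_\omega)\cap\bigcap_{n<\omega}M_n.$$
By Lemma 5.2(i), each $x\in\mathcal R$ lies in a small generic extension of $M_\omega$. We have $M_\omega[x]\subseteq M_n$ for every finite $n$, which gives (F2). A bounded member of $\mathcal R$ is fixed by $j_{n\omega}$ for large $n$, and so belongs to $M_\omega$. This gives (F1). Observation (b) gives (F3). So $\mathcal R$ is a Solovay family over $M_\omega$.

Moreover $\mathcal R\in M_n$, and each later finite iterate is closed under $\kappa_n$-sequences in $M_n$. So every $\kappa_n$-sequence from $\mathcal R$ in $M_n$ is coded in $\mathcal R$. By Proposition 3.8, $M_\omega$ has a Solovay poset. By the elementarity of $j_{0\omega}$, so does $V$. ∎

## 6. The model at $\aleph_\omega$

**Proof of Theorem C(2).** We use the supercompact case of Section 5, with $\lambda$ Mahlo. The plan is to collapse between the cardinals $\lambda_n$, rather than between the critical points $\kappa_n$. With this choice, all the generic filters except the first can be built in $V$.

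In $M_n$, the model $M_{n+1}$ is closed under ${<}\lambda_n$-sequences. Also $\kappa_{n+1}\ge\lambda_n$. Hence
$$(V_{\lambda_n})^{M_n}=(V_{\lambda_n})^{M_m}\qquad(n<\omega,\ n\le m\le\omega).\tag{1}$$
Define
$$\mathbb C_0=\operatorname{Col}(\omega_1,{<}\lambda),\qquad\mathbb C_{n+1}=\operatorname{Col}(\lambda_n,{<}\lambda_{n+1})^{M_{n+1}},\qquad\mathbb Q_n=\mathbb C_0\times\dots\times\mathbb C_n.$$
By (1), $\mathbb Q_n$ is the same product of Lévy collapses in every $M_m$ with $m\ge n$. In $M_n$ it is $\lambda_n$-c.c. and has the form required in Lemma 5.2(ii).

*Step 1: generic filters.* The poset $\mathbb C_1$ is ${<}\lambda$-closed in $V$, since ${}^{<\lambda}M_1\subseteq M_1$. By its chain condition in $M_1$, its maximal antichains in $M_1$ belong to $j(V_\lambda)$. Each of them is therefore $j(f)(s_\theta)$ for some $\theta<\lambda$ and $f:\mathcal P_\kappa(\theta)\to V_\lambda$. There are only $\lambda$ such pairs $(\theta,f)$. Meeting the antichains one at a time, we build in $V$ an $M_1$-generic filter $K_1\subseteq\mathbb C_1$.

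Put $K_{n+1}=j_{0n}(K_1)$. By elementarity, $K_{n+1}\in M_n$ is an $M_{n+1}$-generic filter on $\mathbb C_{n+1}$.

Let $K_0\subseteq\mathbb C_0$ be $V$-generic, and put $G_n=K_0\times\dots\times K_n$. We check by induction that $G_n$ is $M_n$-generic. If it is, then it is also generic over $M_{n+1}[K_{n+1}]\subseteq M_n$. The product lemma then shows that $G_{n+1}$ is $M_{n+1}$-generic.

*Step 2: a decreasing sequence of models.* Put $N_n=M_n[G_n]$. Then $N_{n+1}\subseteq N_n$. The sequence $\langle K_m:m>n\rangle$ belongs to $M_n$. So $\langle K_m:m<\omega\rangle\in N_n$, and the models $N_m$ for $m\ge n$ are uniformly definable in $N_n$.

By the chain condition, a sequence of ordinals of length less than $\lambda_n$ in $N_n$ has a name in $M_n$ given by fewer than $\lambda_n$ triples (index, value, condition). This name belongs to $M_{n+1}$, so the sequence belongs to $N_{n+1}$. By induction,
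$$N_m\text{ is closed under ${<}\lambda_n$-sequences in }N_n\qquad(n\le m<\omega).\tag{2}$$
Let
$$\mathcal R=\bigcap_{n<\omega}\mathcal P(\kappa_\omega)^{N_n}.$$
This set belongs to every $N_n$.

*Step 3: small genericity.* Let $x\in\mathcal R$. In $N_0=V[K_0]$, choose names $\tau_n\in M_n$ with $\tau_n^{G_n}=x$. Since $\mathbb C_0$ is countably closed, $\langle\tau_n:n<\omega\rangle\in V$. By Lemma 5.2(ii), $x$ lies in a small generic extension of $M_\omega$. Also $M_\omega[x]\subseteq N_n$ for every $n$.

*Step 4: the ground model.* The set $\{(n,p):p\in K_n\}$ belongs to every $N_m$. It is a subset of $(V_{\kappa_\omega})^{M_\omega}$, which has size $\kappa_\omega$ in $M_\omega$. Using a bijection in $M_\omega$, code it by $z\in\mathcal R$. By Step 3, $V'=M_\omega[z]$ is a small generic extension of $M_\omega$, included in every $N_n$.

A bounded subset of $\lambda_n$ in $N_n$ has a nice name in $(V_{\lambda_n})^{M_n}$. By (1), this name is in $M_\omega$, so the set is in $V'$. Thus
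$$V'\text{ and }N_n\text{ have the same bounded subsets of }\lambda_n.\tag{3}$$
The usual analysis of a finite product of Lévy collapses shows that, in $N_n$, we have $\lambda_i=\aleph_{i+2}$ for $i\le n$ and GCH holds below $\lambda_n$. By (3), $V'$ satisfies $\kappa_\omega=\aleph_\omega$ and GCH below $\aleph_\omega$. In particular $\kappa_\omega$ is a strong limit in $V'$. The cardinal $\lambda_\omega$ remains inaccessible there.

*Step 5: conclusion.* The set $\mathcal R$ is a Solovay family over $V'$:

- For (F1), apply Step 3 to the code of $(x,z)$, and use (I) and (3).
- For (F2), use $V'[x]\subseteq\bigcap_n N_n$.
- For (F3), use observation (b).

By (2), every sequence from $\mathcal R$ of length less than $\lambda_n$ in $N_n$ is coded in $\mathcal R$. So Proposition 3.8 gives a Solovay poset in $V'$.

Therefore $M_\omega$ satisfies the following statement: some poset of size less than $\lambda_\omega$ forces that $\kappa_\omega=\aleph_\omega$, that GCH holds below it, and that there is a Solovay poset for $\kappa_\omega$ and $\lambda_\omega$. By the elementarity of $j_{0\omega}$, the same statement holds in $V$ of $\kappa$ and $\lambda$. ∎

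**Proof of Corollary D.** Let $V_1$ be the extension given by Theorem C(2). Let $\mathcal R$ be the power set of $\kappa=\aleph_\omega$ in a Solovay extension of $V_1$. Form $W=V_1(\mathcal R)$ and $W[H]$ as in Proposition 3.8. Then $W[H]$ is a generic extension of $V$ and a Solovay extension of $V_1$. In particular it satisfies GCH below $\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$.

Any two conditions of $\mathbb H$ have extensions of equal length, and the cones below these extensions are isomorphic in $W$. So the trivial condition decides every statement with parameters in $W$. Hence a subset of ${}^\omega\kappa$, or a set of ordinals, that is definable in $W[H]$ from ordinals and $x\in\mathcal R$ belongs to $W$ and is definable there from ordinals and $x$.

Theorem B now gives the perfect set property. Proposition 3.7 gives $\mathrm{HOD}_x^{W[H]}\subseteq V_1[x]$, so $\lambda$ is inaccessible in $\mathrm{HOD}_x^{W[H]}$. ∎
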